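\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{Subnormal operators and hyperreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every subnormal operator is hyperreflexive, with constant at most $2$. The same bound is obtained for every absolutely continuous contraction with isometric $H^\infty$ functional calculus, and for every commuting family of isometries. The reflexivity theorems of Olin and Thomson, of Brown and Chevreau, and of Bercovici therefore all hold with a distance estimate.
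\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

A unital operator algebra is \emph{reflexive} when it can be recovered from its invariant subspaces, and \emph{hyperreflexive} when these subspaces also measure, up to a constant, how far an arbitrary operator lies from the algebra. The second notion grew out of Arveson's work on nest algebras \cite{a_nest,arv} and is strictly stronger than the first \cite{dp,kl}. An operator, or a family $\cl V$ of operators, is said to have one of these properties if the unital weak* closed algebra $\cl A(\cl V)$ that it generates has it.

Sarason \cite{sar1} proved that normal operators and the unilateral shift are reflexive. Building on the factorisation technique of S.~Brown \cite{brown}, Olin and Thomson \cite{ot} extended this in 1980 to all subnormal operators. Brown and Chevreau \cite{bc} then established reflexivity for the class $\bb A$ of absolutely continuous contractions with isometric functional calculus, and Bercovici \cite{ber94} did so for commuting families of isometries.

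Distance estimates have been available in special cases. Rosenoer \cite{ros} obtained one for normal operators, with constant $3$, and Davidson \cite{dav} for the unilateral shift, with constant $19$. Kli\'s and Ptak \cite{kp} lowered the latter constant and treated quasinormal operators. By a different method, Bercovici \cite{ber98} obtained the constant $3$ for the subclass $\bb A_{\aleph_0}$ of $\bb A$, which contains the Bergman shift (see also \cite{cp} and the survey \cite{ptak}). The first group of results depends on the explicit structure of the operator, and Bercovici's on a factorisation property that fails for the unilateral shift. A subnormal operator can, however, resemble the unilateral shift along one part of the circle and the Bergman shift along another, without splitting as a direct sum. To our knowledge, it has remained open whether every subnormal operator is hyperreflexive.

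We answer this question affirmatively. If $S$ is subnormal, then every operator $A$ on the same space satisfies
\[
d(A,\cl A(S))\leq 2\sup\{\|(I-Q)AQ\| : Q \text{ is a projection with } SQ=QSQ\}
\]
(Theorem \ref{t_sub}). The same estimate holds throughout the class $\bb A$ (Theorem \ref{t_A}) and for commuting isometries (Theorem \ref{t_iso}). It also improves the constants in the special cases listed above. We do not claim that $2$ is optimal.

Our argument has parallels with the work of Eleftherakis, Levene and Todorov \cite{elt} on masa-bimodules. They compare an operator with a canonical approximant, which is supplied by a Schur idempotent and so depends linearly on the operator. They pass to decreasing limits of such idempotents, and they split an annihilating functional over the atoms of a finite Boolean algebra, treating each atom separately (see \cite[Proposition 3.11, Section 4 and Theorem 6.1]{elt}). Our algebras need not be masa-bimodules, so we work in a dilation space, where a masa is available asymptotically. The approximant is an operator of Toeplitz type, and the Boolean algebra is generated by the supports of the two residual parts of the dilation.

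Several ingredients are borrowed. Symbols were obtained as limits of compressions in \cite{a_nest} and \cite{dav}. Dividing the circle according to the residual parts is standard in the theory of dual algebras \cite{ber88,chev,cep}, and the idea of deriving hyperreflexivity by cancelling a vector functional with distant vectors is Bercovici's \cite{ber98}. The main new point is an explicit random perturbation, built from a Blaschke factor, which performs this cancellation on the residual parts at no extra cost.

Section \ref{s_prel} fixes notation. In Section \ref{s_symb}, we isolate a class of spaces, called admissible, and construct the symbol and the perturbation for them. In Section \ref{s_av}, an averaging argument gives the distance estimate for the direct sum of an admissible space and an abelian von Neumann algebra (Theorem \ref{t_main}).

In Section \ref{s_contr}, we show that a contraction in $\bb A$ generates an admissible algebra; the one deep result needed is the factorisation theorem of \cite{ber88}. Section \ref{s_ext} deals with subnormal operators, by means of Sarason's description of the weak* closure of the polynomials, and with commuting isometries.

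\section{Preliminaries}\label{s_prel}

Hilbert spaces are complex and separable, and direct sums of spaces of operators are $\ell^\infty$-sums. For $x,y\in H$, let $\omega_{x,y}$ be the functional on $\cl B(H)$ given by $\omega_{x,y}(A)=\sca{Ax,y}$. If $\cl X\subseteq\cl B(H)$ is a weak* closed subspace, $\cl X_\perp$ stands for the set of weak* continuous functionals that annihilate it. For $A\in \cl B(H)$, set
\[
d(A,\cl X)=\inf_{X\in\cl X}\|A-X\|,\qquad
\alpha(A,\cl X)=\sup_{\|x\|=1}\inf_{X\in\cl X}\|Ax-Xx\|.
\]
The space $\cl X$ is \emph{hyperreflexive} if $d(\cdot,\cl X)\leq k\,\alpha(\cdot,\cl X)$ for some constant $k$, and $k(\cl X)$ is the least such constant. For a unital algebra, $\alpha(A,\cl X)$ is the supremum of $\|(I-Q)AQ\|$ over the invariant projections $Q$. We also write $d$ for the distance from a vector to a subspace.

\begin{remark}\label{r_dual}
By duality,
\begin{align*}
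d(A,\cl X)&=\sup\{|\omega(A)| : \omega\in\cl X_\perp,\ \|\omega\|\leq1\},\\
\alpha(A,\cl X)&=\sup\{|\sca{Ax,y}| : \omega_{x,y}\in\cl X_\perp,\ \|x\|\|y\|\leq1\}.
\end{align*}
Suppose that $\|A\|\leq1$, and that $\omega_{x',y'}\in\cl X_\perp$ for some $x',y'$ with $\|x-x'\|\leq\delta$ and $\|y-y'\|\leq\delta$. The second formula then gives
\begin{equation}\label{eq_near}
|\sca{Ax,y}|\leq\alpha(A,\cl X)\|x\|\|y\|+2\delta(\|x\|+\|y\|+\delta).
\end{equation}
\end{remark}

Let $\cl D$ be a maximal abelian selfadjoint algebra (a masa). A finite family $\pi$ of projections in $\cl D$ with sum $I$ determines the contractive Schur idempotent
\[
\Phi_\pi(B)=\sum_{Q\in\pi}QBQ.
\]
These idempotents decrease as $\pi$ is refined. We fix a cluster point $\Phi_{\cl D}$ of the net $(\Phi_\pi)$ in the point-weak* topology. It is a linear contraction whose values commute with all projections in $\cl D$, and hence belong to $\cl D$.

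Let $(\Omega,m)$ be a $\sigma$-finite measure space, and write $L^p=L^p(\Omega,m)$. For measurable $x,y:\Omega\to\ell^2$, set
\[
(x\cdot y)(\zeta)=\sca{x(\zeta),y(\zeta)},\qquad |x|=(x\cdot x)^{1/2}.
\]
Suppose that $m$ is finite and that $R$ is a closed $L^\infty$-submodule of $L^2(\Omega;\ell^2)$. Then there are a set $F$, the \emph{support} of $R$, and a vector $r\in R$, such that $|r|=\chi_F$ and every element of $R$ vanishes off $F$. Indeed, take a dense sequence in $R$ and, at each point, normalise its first non-zero term. Note that $gr\in R$ for all $g\in L^2$.

Random vectors will be bounded, and $\E$ denotes expectation. If $\cl S$ is a commutative semigroup, then $\lim_s$ denotes the limit along the filter generated by the \emph{tails} $t\cl S$, $t\in\cl S$. A tail containing $s$ contains all positive powers of $s$.

\begin{lemma}\label{l_mean}
There is a state $\Lim$ on $\ell^\infty(\cl S)$ such that, for all $\varphi\in\ell^\infty(\cl S)$,

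(i) \ $\Lim_s\varphi(s)$ lies in the closed convex hull of $\varphi(t\cl S)$, for every $t\in \cl S$;

(ii) $\Lim_s\varphi(s^j)=\Lim_s\varphi(s)$, for every $j\geq1$.
\end{lemma}
\begin{proof}
The states which give mass one to every tail form a non-empty weak* compact convex set, and they all satisfy (i). The maps $s\mapsto s^j$ induce commuting continuous affine maps of this set into itself. By the Markov--Kakutani theorem, these have a common fixed point.
\end{proof}

\section{The symbol of an operator}\label{s_symb}

This section attaches to each operator a bounded function, its symbol, and shows that the symbol governs the effect of certain random perturbations of a pair of vectors.

Let $H$ be a closed subspace of $L^2(\Omega;\ell^2)$ and $P$ the projection onto $H$. For $h\in L^\infty$, define $T_h\in\cl B(H)$ by $T_hx=P(hx)$, so that
\[
\sca{T_hx,y}=\int h\,(x\cdot y)\,dm,\qquad x,y\in H.
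\]
Let $\cl F$ be a weak* closed subspace of $L^\infty$ on which $h\mapsto T_h$ is isometric. By the Krein--\v Smulian theorem, $\cl U=\{T_h:h\in\cl F\}$ is weak* closed. We use the seminorm
\[
\|f\|_*=\sup\Big\{\Big|\int hf\,dm\Big| : h\in\cl F,\ \|h\|_\infty\leq1\Big\},\qquad f\in L^1.
\]
By duality, $\|f\|_*=\inf\{\|g\|_1 : \|f-g\|_*=0\}$.

\begin{definition}\label{d_adm}
The space $\cl U$, and any space unitarily equivalent to it, is called \emph{admissible} if there exist closed subspaces $M,N$ of $L^2(\Omega;\ell^2)$ containing $H$, a multiplicative semigroup $\cl S\subseteq L^\infty$ of unimodular functions, a measurable partition $\Omega=E_+\cup E_-\cup E_0$, and measurable functions $r,e_s:\Omega\to\ell^2$ with $|e_s|=1$, $s\in\cl S$, such that:
\begin{enumerate}
\item[(A1)] $\|x\cdot y-Px\cdot Py\|_*=0$ for all $x\in M$ and $y\in N$;
\item[(A2)] $\lim_s\|sf\|_*=0$ for all $f\in L^1$;
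\item[(A3)] $\lim_sd(ge_s,M)=\lim_sd(ge_s,N)=0$ for all $g\in L^2$;
\item[(A4)] $e_s=sr$ on $E_+$ and $e_s=\bar sr$ on $E_-$, for all $s\in\cl S$;
\item[(A5)] $\lim_s\|(ge_s)\cdot x\|_*=\lim_s\|x\cdot(ge_s)\|_*=0$ whenever $x\in H$ and $g\in L^2$ vanishes off $E_0$.
\end{enumerate}
\end{definition}

The simplest example is the algebra of analytic Toeplitz operators on $H^2$. There $\cl F=H^\infty$, $M=H^2$, $N=L^2$, $\cl S=\{z^n:n\geq1\}$, $E_+=\bb T$ and $e_s=s$.

\begin{remark}\label{r_sum}
A countable direct sum of admissible spaces is admissible. Take the disjoint union of the measure spaces, the direct sums of the spaces $\cl F$, $M$ and $N$, and the Cartesian product of the semigroups. The new seminorm is the sum of the old ones. The limits in (A2), (A3) and (A5) vanish when $f$ or $g$ is supported on finitely many summands, and hence in general, by density.
\end{remark}

For the rest of the section, $\cl U$ is admissible and $\cl D$ is the masa $L^\infty$ acting on $L^2$. Let $V_s:L^2\to H$ be the contraction given by $V_sg=P(ge_s)$. For $A\in\cl B(H)$, define $\Theta(A)\in\cl B(L^2)$ by
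\[
\sca{\Theta(A)g,g'}=\Lim_s\sca{AV_sg,V_sg'},\qquad g,g'\in L^2.
\]
The \emph{symbol} of $A$ is the function
\[
\sigma(A)=\Phi_{\cl D}(\Theta(A))\in L^\infty.
\]
The map $\sigma$ is linear and contractive. Our perturbations rest on the following identity.

\begin{lemma}\label{l_bl}
Let $a\in\bb C$, $\rho=(1+|a|^2)^{-1/2}$ and $c_j=\rho(\rho\bar a)^{j-1}$, $j\geq1$. Then $\sum_j|c_j|^2=1$, and the function $\kappa_a(u)=\sum_{j\geq1}c_ju^j$ satisfies
\[
|\kappa_a(u)|^2=1+\bar a\,\kappa_a(u)+a\,\overline{\kappa_a(u)},\qquad |u|=1.
\]
\end{lemma}
\begin{proof}
The first claim holds because $1-\rho^2|a|^2=\rho^2$. Moreover,
\[
\kappa_a(u)-a=\frac{\rho u}{1-\rho\bar au}-a=\frac1\rho\,\frac{u-\rho a}{1-\rho\bar au}.
\]
Thus $|\kappa_a(u)-a|^2=1+|a|^2$ when $|u|=1$, which is the second claim.
\end{proof}

\begin{proposition}\label{p_pert}
Let $x,y\in H$, $f\in L^1$, $A\in\cl B(H)$ and $\eps>0$. There is a random pair $(\xi,\eta)$ of vectors in $H$ such that

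(i) \ \ $\E\xi=\E\eta=0$;

(ii) \ $\E\|\xi\|^2\leq\|f\|_1$ and $\E\|\eta\|^2\leq\|f\|_1$;

(iii) $\|(x+\xi)\cdot(y+\eta)-x\cdot y-f\|_*<\eps$ for every value of $(\xi,\eta)$;

(iv) $\big|\E\sca{A\xi,\eta}-\int\sigma(A)f\,dm\big|<\eps$.
\end{proposition}
\begin{proof}
Cutting $f$ down to the set where $|x|+|y|\leq C|f|^{1/2}$ does not increase its norm, and changes it arbitrarily little in $L^1$ when $C$ is large. We may therefore assume that this inequality holds wherever $f\neq0$. Write $f=p\bar q$, where $|p|=|q|=|f|^{1/2}$, and define
\[
a=\begin{cases}
-(x\cdot r)/p&\text{on }E_+\cap\{f\neq0\},\\
-(y\cdot r)/q&\text{on }E_-\cap\{f\neq0\},\\
0&\text{elsewhere.}
\end{cases}
\]
Let $c_j\in L^\infty$ be obtained pointwise from $a$ as in Lemma \ref{l_bl}. Since $|a|\leq C$, we have $\sum_j\|c_j\|_\infty<\infty$.

The functional
\[
\tau(B)=\sum_{j\geq1}\sca{B(c_jp),c_jq},\qquad B\in\cl B(L^2),
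\]
is weak* continuous. Since $\sum_j|c_j|^2=1$, its value at $\sigma(A)$ is $\int\sigma(A)f\,dm$. Identifying sets with projections in $\cl D$, we can thus fix a finite measurable partition $\pi$ of $\Omega$ such that
\begin{equation}\label{eq_pi}
\Big|\tau(\Phi_\pi(\Theta(A)))-\int\sigma(A)f\,dm\Big|<\eps.
\end{equation}

Let $\gamma_D$, $D\in\pi$, be independent and uniformly distributed on $\bb T$, and put $\gamma=\sum_{D\in\pi}\gamma_D\chi_D$. For $s\in\cl S$, set
\[
w_s=\sum_{j\geq1}c_j\gamma^je_{s^j},\qquad \xi_s=P(pw_s),\qquad\eta_s=P(qw_s).
\]
The functions $|w_s|$ are uniformly bounded. At almost every point of $\Omega$ we have $\E w_s=0$ and $\E|w_s|^2=\sum_j|c_j|^2=1$. Hence $(\xi_s,\eta_s)$ satisfies (i) and (ii) for every $s$.

We claim that it satisfies (iii) for all $s$ in some tail. Let
\begin{align*}
R_s&=(x+pw_s)\cdot(y+qw_s)-x\cdot y-f\\
&=f(|w_s|^2-1)+p\,(w_s\cdot y)+\bar q\,(x\cdot w_s).
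\end{align*}
By (A4), on $E_+\cup E_-$ we have $|r|=1$ and $w_s=\kappa r$, where $\kappa=\kappa_a(\gamma s)$ on $E_+$ and $\kappa=\kappa_a(\gamma\bar s)$ on $E_-$. On these two sets, Lemma \ref{l_bl} gives
\[
R_s=\big(f\bar a+p\,(r\cdot y)\big)\kappa+\big(fa+\bar q\,(x\cdot r)\big)\bar\kappa.
\]
By the choice of $a$, the coefficient of $\bar\kappa$ vanishes on $E_+$ and that of $\kappa$ vanishes on $E_-$. On $E_0$ we have $a=0$, and so $w_s=\gamma e_s$. Consequently, there is a function $\psi\in L^1$, independent of $s$ and $\gamma$, such that
\[
R_s=\begin{cases}
\sum_{j\geq1}s^j\gamma^jc_j\psi&\text{on }E_+,\\[2pt]
\sum_{j\geq1}s^j\bar\gamma^j\bar c_j\psi&\text{on }E_-,\\[2pt]
(\gamma pe_s)\cdot y+x\cdot(\gamma qe_s)&\text{on }E_0.
\end{cases}
\]
Split each term over the finitely many sets $D\in\pi$, on which $\gamma$ is a unimodular constant. Conditions (A2) and (A5), together with the summability of $\|c_j\|_\infty$, show that $\lim_s\|R_s\|_*=0$, uniformly in $\gamma$. In the same way, (A3) shows that $d(x+pw_s,M)$ and $d(y+qw_s,N)$ tend to zero uniformly in $\gamma$. The vectors involved are bounded, so (A1) implies that
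\[
\lim_s\|(x+pw_s)\cdot(y+qw_s)-(x+\xi_s)\cdot(y+\eta_s)\|_*=0,
\]
uniformly in $\gamma$. This proves the claim; let $t\cl S$ be such a tail.

Finally,
\[
\xi_s=\sum_{D\in\pi}\sum_{j\geq1}\gamma_D^j\,V_{s^j}(\chi_Dc_jp),
\]
and $\eta_s$ is given by the same formula with $q$ in place of $p$. The random variables $\gamma_D^j$ are orthonormal, and hence
\[
\E\sca{A\xi_s,\eta_s}=\sum_{D\in\pi}\sum_{j\geq1}\sca{AV_{s^j}(\chi_Dc_jp),V_{s^j}(\chi_Dc_jq)}.
\]
The series converges uniformly in $s$. By Lemma \ref{l_mean} (ii),
\[
\Lim_s\E\sca{A\xi_s,\eta_s}=\tau(\Phi_\pi(\Theta(A))).
\]
By (\ref{eq_pi}) and Lemma \ref{l_mean} (i), some finite convex combination of the numbers $\E\sca{A\xi_s,\eta_s}$, $s\in t\cl S$, differs from $\int\sigma(A)f\,dm$ by less than $\eps$. Choose $s$ at random according to the weights of this combination, independently of $\gamma$. The pair $(\xi_s,\eta_s)$ then has all four properties.
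\end{proof}

The usual iteration \cite{brown} turns approximate factorisations into exact ones.

\begin{corollary}\label{c_corr}
Let $x,y\in H$ and $f\in L^1$ satisfy $\|f-x\cdot y\|_*<\delta$. Then there exist $x',y'\in H$ with $\|f-x'\cdot y'\|_*=0$, $\|x-x'\|\leq3\sqrt\delta$ and $\|y-y'\|\leq3\sqrt\delta$.
\end{corollary}
\begin{proof}
Choose $g\in L^1$ with $\|g\|_1<\delta$ and $\|f-x\cdot y-g\|_*=0$. Apply Proposition \ref{p_pert} to $x$, $y$ and $g$, with $A=0$ and $\eps=\delta/4$. Some value of the random pair satisfies
\[
\|\xi\|^2+\|\eta\|^2\leq2\delta\quad\text{and}\quad\|f-(x+\xi)\cdot(y+\eta)\|_*<\delta/4.
\]
Repeat with $x+\xi$, $y+\eta$ and $\delta/4$, and continue inductively. The two resulting sequences converge, since in each the norms of the increments sum to at most $2\sqrt{2\delta}\leq 3\sqrt\delta$. Their limits are the required vectors.
\end{proof}

\begin{remark}
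The operator $T_{\sigma(A)}$ plays the role of the canonical approximant in \cite[Proposition 3.11]{elt}: we have
\[
\|A-T_{\sigma(A)}\|\leq2\,\alpha(A,\cl U).
\]
To see this, apply Proposition \ref{p_pert} to unit vectors $x,y$ and $f=-x\cdot y$. Then $\E\sca{A(x+\xi),y+\eta}$ is within $\eps$ of $\sca{(A-T_{\sigma(A)})x,y}$, while $\E\|x+\xi\|\|y+\eta\|\leq2$. Now use Corollary \ref{c_corr} and (\ref{eq_near}), and let $\eps\to0$.
\end{remark}

\section{Hyperreflexivity and averaging}\label{s_av}

We now prove the general distance estimate, Theorem \ref{t_main}. An annihilating functional is written as an average of vector functionals, and each of these is perturbed so that it annihilates the space too. The integral in Proposition \ref{p_pert} (iv) is linear in $f$, so the perturbations cancel on average. A selfadjoint summand is handled by the next lemma.

\begin{lemma}\label{l_ab}
Let $\cl Z\subseteq\cl B(H_0)$ be an abelian von Neumann algebra, $\omega\in\cl Z_\perp$, $A\in\cl B(H_0)$ and $\eps>0$. There is a finite family $\pi$ of projections in $\cl Z'$, with sum $I$, such that $|\omega(\Phi_\pi(A))|<\eps$.
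\end{lemma}
\begin{proof}
Assume that $\|A\|\leq1$. By multiplicity theory, we may write
\[
H_0=\bigoplus_kL^2(\nu_k)\otimes K_k,\qquad \cl Z=\bigoplus_kL^\infty(\nu_k)\otimes I,
\]
for countably many finite measures $\nu_k$ and Hilbert spaces $K_k$. The restriction of $\omega$ to $\cl Z'$ is given by Bochner integrable functions with values in the trace classes of the spaces $K_k$. Since $\omega\in\cl Z_\perp$, almost all their values have trace zero. Approximate them, with total error less than $\eps$ in the $L^1$ norm, by simple functions whose values have finite rank and trace zero. After subdividing the measure spaces, we may suppose that the $k$th simple function is a constant $W_k$.

A matrix of trace zero has zero diagonal in some orthonormal basis: its numerical range is convex and so contains $0$, and one proceeds by induction on the dimension. Choose such a basis of $K_k$ for $W_k$, and let $\cl D_k$ be the corresponding diagonal algebra. Then $\cl D=\bigoplus_kL^\infty(\nu_k)\bar\otimes\cl D_k$ is a masa contained in $\cl Z'$, and $\|\omega|_{\cl D}\|<\eps$. Thus $|\omega(\Phi_{\cl D}(A))|<\eps$, and the claim follows from the definition of $\Phi_{\cl D}$.
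\end{proof}

In the next two statements, either of $H_0$ and $H$ may be zero.

\begin{theorem}\label{t_main}
Let $\cl Z\subseteq\cl B(H_0)$ be an abelian von Neumann algebra, $\cl U\subseteq\cl B(H)$ an admissible space, and $\cl X$ a weak* closed subspace of $\cl U$. Then $\cl W=\cl Z\oplus\cl X$ is hyperreflexive and $k(\cl W)\leq2$.
\end{theorem}
\begin{proof}
Let $A\in\cl B(H_0\oplus H)$ and $\omega\in\cl W_\perp$ have norm at most one. By Remark \ref{r_dual}, it suffices to show that $|\omega(A)|\leq2\alpha(A,\cl W)$. Let $A_0$ and $A_1$ be the compressions of $A$ to $H_0$ and $H$. Write
\[
\omega=\sum_{k\geq1}\omega_{u_k\oplus x_k,\,v_k\oplus y_k},\qquad\sum_k\|u_k\oplus x_k\|^2\leq1,\quad\sum_k\|v_k\oplus y_k\|^2\leq1,
\]
and set $F=\sum_kx_k\cdot y_k\in L^1$. Then
\begin{equation}\label{eq_F}
\omega(0\oplus T_h)=\int hF\,dm,\qquad h\in\cl F.
\end{equation}
Fix $\eps>0$, choose $n$ so that $\sum_{k>n}\|u_k\oplus x_k\|\|v_k\oplus y_k\|<\eps$, and let $\omega_n$ be the sum of the first $n$ terms of the series for $\omega$.

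Let $t=(t_1,\dots,t_n)$ be uniformly distributed on $\{\pm1,\pm i\}^n$, and put
\[
u\oplus x=\sum_{k\leq n}t_k(u_k\oplus x_k),\qquad v\oplus y=\sum_{k\leq n}t_k(v_k\oplus y_k).
\]
Then $\E\,\omega_{u\oplus x,v\oplus y}=\omega_n$. The random function
\[
f=\sum_{k\leq n}x_k\cdot y_k-x\cdot y=-\sum_{k,l\leq n,\ k\neq l}t_k\bar t_l\,(x_k\cdot y_l)
\]
has mean zero. The variables $t_k\bar t_l$, $k\neq l$, are orthonormal, so that pointwise on $\Omega$,
\[
\E|f|\leq\Big(\sum_{k\neq l}|x_k\cdot y_l|^2\Big)^{1/2}\leq\frac12\sum_k(|x_k|^2+|y_k|^2).
\]
Integrating, we obtain
\begin{equation}\label{eq_var}
2\,\E\|f\|_1\leq\sum_k(\|x_k\|^2+\|y_k\|^2).
\end{equation}

For each of the finitely many values of $t$, let $(\xi,\eta)$ be the random pair given by Proposition \ref{p_pert} for $x$, $y$, $f$, $A_1$ and $\eps$. By Lemma \ref{l_ab}, there is a finite family $\pi$ of projections in $\cl Z'$, with sum $I$, such that $|\omega(\Phi_\pi(A_0)\oplus0)|<\eps$. Let $G=\sum_{Q\in\pi}\pm Q$, where the signs are uniform and independent of each other and of $(t,\xi,\eta)$. Then $G$ is a selfadjoint unitary in $\cl Z'$, with $\E G=0$ and $\E\, GA_0G=\Phi_\pi(A_0)$. Set
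\[
X=(u+Gu)\oplus(x+\xi),\qquad Y=(v-Gv)\oplus(y+\eta).
\]

Conditionally on $t$, the variables $G$ and $(\xi,\eta)$ are independent and have mean zero. By Proposition \ref{p_pert} (ii) and (\ref{eq_var}),
\begin{equation}\label{eq_size}
\E(\|X\|^2+\|Y\|^2)\leq2\sum_k(\|u_k\|^2+\|v_k\|^2+\|x_k\|^2+\|y_k\|^2)\leq4.
\end{equation}
For the same reason,
\[
\E\sca{AX,Y}=\omega_n(A)-\omega_n(\Phi_\pi(A_0)\oplus0)+\E\sca{A_1\xi,\eta}.
\]
The first term is within $\eps$ of $\omega(A)$, and the second has modulus at most $2\eps$. By Proposition \ref{p_pert} (iv), the third is within $\eps$ of $\int\sigma(A_1)\,\E f\,dm=0$. Therefore
\begin{equation}\label{eq_mean}
|\E\sca{AX,Y}-\omega(A)|\leq4\eps.
\end{equation}

Now fix a value of $(X,Y)$, and let $\delta=3\sqrt{2\eps}$. By Proposition \ref{p_pert} (iii),
\[
\|F-(x+\xi)\cdot(y+\eta)\|_*<2\eps.
\]
Corollary \ref{c_corr} and (\ref{eq_F}) allow us to move the components of $X$ and $Y$ in $H$ by at most $\delta$, obtaining vectors $X'$ and $Y'$ for which $\omega_{X',Y'}$ agrees with $\omega$ on $0\oplus\cl U$. In particular, $\omega_{X',Y'}$ annihilates $0\oplus\cl X$. It also annihilates $\cl Z\oplus0$, because $(I-G)Z(I+G)=0$ for all $Z\in\cl Z$. By (\ref{eq_near}),
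\[
|\sca{AX,Y}|\leq\alpha(A,\cl W)\|X\|\|Y\|+2\delta(\|X\|+\|Y\|+\delta).
\]
Taking expectations and using (\ref{eq_size}) and (\ref{eq_mean}), we find that
\[
|\omega(A)|\leq2\,\alpha(A,\cl W)+2\delta(3+\delta)+4\eps.
\]
It remains to let $\eps\to0$.
\end{proof}

The passage to arbitrary subspaces follows the argument of Kraus and Larson \cite{kl}.

\begin{corollary}\label{c_her}
With $\cl Z$ and $\cl U$ as above, every weak* closed subspace $\cl Y$ of $\cl Z\oplus\cl U$ is hyperreflexive and $k(\cl Y)\leq5$.
\end{corollary}
\begin{proof}
Let $\omega\in\cl Y_\perp$, $\|\omega\|\leq1$, and let $\eps>0$. The restrictions of $\omega$ to $\cl Z$ and $\cl U$ have norms $\beta_0$ and $\beta_1$ with $\beta_0+\beta_1\leq1$. Factoring an $L^1$ density, we can represent the first by $\omega_{u,v}$, where $\|u\|^2=\|v\|^2=\beta_0$. By Proposition \ref{p_pert}, applied at the pair of zero vectors, and Corollary \ref{c_corr}, the second is represented by some $\omega_{x,y}$ with $\|x\|^2+\|y\|^2\leq2\beta_1+2\eps$. The functional $\omega'=\omega_{u\oplus x,v\oplus y}$ has norm at most $1+\eps$ and agrees with $\omega$ on $\cl Z\oplus\cl U$. Writing $\omega=\omega'+(\omega-\omega')$ and using Theorem \ref{t_main}, we get
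\[
|\omega(A)|\leq(1+\eps)\alpha(A,\cl Y)+2(2+\eps)\alpha(A,\cl Z\oplus\cl U)\leq(5+3\eps)\alpha(A,\cl Y).\qedhere
\]
\end{proof}

\section{Hyperreflexivity and contractions}\label{s_contr}

Here we verify Definition \ref{d_adm} for contractions with isometric functional calculus. Throughout the section, $\Omega=\bb T$, $m$ is normalised Lebesgue measure and $\cl F=H^\infty$.

A contraction $T\in\cl B(H)$ is \emph{absolutely continuous} if the spectral measure of its unitary part is absolutely continuous with respect to $m$. Its minimal unitary dilation then has the same property \cite[Chapter II]{nf}. We may therefore take the dilation to be multiplication by $z$ on a closed $L^\infty$-submodule $K$ of $L^2(\bb T;\ell^2)$ which contains $H$. The Sz.-Nagy--Foias functional calculus is given by $h(T)=T_h$, $h\in H^\infty$. One says that $T$ belongs to the class $\bb A$ if $\|h(T)\|=\|h\|_\infty$ for all $h\in H^\infty$; in this case, $\cl A(T)=\{T_h:h\in H^\infty\}$.

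We will use the following theorem of Bercovici \cite{ber88}. A version with a larger constant was found independently by Chevreau \cite{chev}.

\begin{theorem}\label{t_ber}
Let $T\in\bb A$, let $\varphi$ be a weak* continuous functional on $H^\infty$, and let $\eps>0$. Then there exist $x,y\in H$ such that $\|x\|\|y\|\leq(1+\eps)\|\varphi\|$ and $\varphi(h)=\sca{h(T)x,y}$ for all $h\in H^\infty$.
\end{theorem}

Fix $T\in\bb A$, and set
\[
M=\bigvee_{n\geq0}z^nH,\qquad N=\bigvee_{n\geq0}\bar z^nH.
\]

\begin{lemma}\label{l_b}
There are measurable functions $b_n:\bb T\to\ell^2$, $n\geq1$, with $|b_n|=1$ and
\[
\lim_nd(gb_n,z^jM)=\lim_nd(gb_n,\bar z^jN)=0,\qquad g\in L^2,\ j\geq0.
\]
\end{lemma}
\begin{proof}
Apply Theorem \ref{t_ber} to the functional $h\mapsto\hat h(2n)$, obtaining $x_n,y_n\in H$ with $\|x_n\|^2=\|y_n\|^2\leq1+1/n$. Since $\sca{z^{2n}x_n,y_n}=1$, we have
\begin{equation}\label{eq_xy}
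\|z^{2n}x_n-y_n\|^2\leq2/n.
\end{equation}
The function $f_n=z^{2n}(x_n\cdot y_n)$ satisfies $\int f_n\,dm=1$ and $\int z^kf_n\,dm=0$ for $k\geq1$. Thus $f_n\in H^1$, $f_n(0)=1$ and $\|f_n\|_1\leq1+1/n$.

Write $f_n=g_nh_n$, where $g_n,h_n\in H^2$ and $\|g_n\|_2^2=\|h_n\|_2^2=\|f_n\|_1$. As $g_n(0)h_n(0)=1$, both $|g_n(0)|$ and $|h_n(0)|$ tend to $1$. Hence $\|g_n-g_n(0)\|_2$ and $\|h_n-h_n(0)\|_2$ tend to zero, and $f_n\to1$ in $L^1$. By (\ref{eq_xy}), $|y_n|^2\to1$ in $L^1$, and so $|y_n|\to1$ in $L^2$.

Let $b_n=\bar z^ny_n/|y_n|$ where $y_n\neq0$, and let $b_n$ be a fixed unit vector elsewhere. Then $\|b_n-\bar z^ny_n\|\to0$ and, by (\ref{eq_xy}), $\|b_n-z^nx_n\|\to0$. If $g$ is a trigonometric polynomial, then $gz^nx_n\in z^jM$ and $g\bar z^ny_n\in\bar z^jN$ for all large $n$, which proves the statement for such $g$. The general case follows because the maps $g\mapsto gb_n$ are isometric on $L^2$.
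\end{proof}

\begin{proposition}\label{p_A}
If $T\in\bb A$, then $\cl A(T)$ is admissible.
\end{proposition}
\begin{proof}
Let $x=z^ix_0$ and $y=\bar z^jy_0$, where $x_0,y_0\in H$ and $i,j\geq0$. For $k\geq0$,
\[
\sca{z^kx,y}=\sca{T^{i+j+k}x_0,y_0}=\sca{z^kPx,Py}.
\]
Linearity, continuity and the weak* density of the polynomials in $H^\infty$ now give (A1). Let $\cl S=\{z^n:n\geq1\}$. Condition (A2) is clear for trigonometric polynomials, and so holds for all $f\in L^1$.

The residual parts
\[
R_+=\bigcap_{j\geq0}\bar z^jN,\qquad R_-=\bigcap_{j\geq0}z^jM
\]
are invariant under multiplication by $z$ and $\bar z$, and hence are $L^\infty$-submodules of $K$. Let $F_\pm$ be their supports, and choose $r_\pm\in R_\pm$ with $|r_\pm|=\chi_{F_\pm}$. Define
\[
E_+=F_+,\qquad E_-=F_-\setminus F_+,\qquad E_0=\bb T\setminus(F_+\cup F_-),
\]
and
\[
e_{z^n}=z^nr_++\bar z^n\chi_{E_-}r_-+\chi_{E_0}b_n.
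\]
Then $|e_{z^n}|=1$, and (A4) holds with $r=r_++\chi_{E_-}r_-$.

It is enough to check (A3) when $g$ is supported on one of the three sets. For $E_0$, it is contained in Lemma \ref{l_b}. By the minimality of the dilation, the increasing unions $\bigcup_n\bar z^nM$ and $\bigcup_nz^nN$ are dense in $K$. If $g$ is supported on $E_+$, then $ge_{z^n}\in R_+\subseteq N$ and
\[
d(ge_{z^n},M)=d(gr_+,\bar z^nM)\to0.
\]
If $g$ is supported on $E_-$, then $ge_{z^n}\in R_-\subseteq M$ and
\[
d(ge_{z^n},N)=d(gr_-,z^nN)\to0.
\]

For (A5), let $g$ vanish off $E_0$, let $x\in H$, and put $x'=\chi_{E_0}x$. Then $x'$ is orthogonal to both $R_+$ and $R_-$. Let $Q_j$ be the projection onto $z^jM$. This subspace is invariant under $H^\infty$, so for $h$ in the unit ball of $H^\infty$,
\[
\Big|\int h\,\big((gb_n)\cdot x\big)\,dm\Big|=|\sca{hgb_n,x'}|\leq d(gb_n,z^jM)\|x\|+\|g\|_2\|Q_jx'\|.
\]
By Lemma \ref{l_b}, $\limsup_n\|(gb_n)\cdot x\|_*\leq\|g\|_2\|Q_jx'\|$. The projections $Q_j$ decrease to the projection onto $R_-$, so $Q_jx'\to0$ and the first limit in (A5) is zero. For the second, write $\int h\,(x\cdot(gb_n))\,dm=\sca{x',\bar hgb_n}$ and argue in the same way with the subspaces $\bar z^jN$, which are invariant under $\bar h$ and decrease to $R_+$.
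\end{proof}

\begin{theorem}\label{t_A}
If $T\in\bb A$, then $\cl A(T)$ and all its weak* closed subspaces are hyperreflexive, with constant at most $2$.
\end{theorem}
\begin{proof}
Combine Proposition \ref{p_A} with Theorem \ref{t_main}, taking $H_0=\{0\}$.
\end{proof}

\section{Hyperreflexivity and normal extensions}\label{s_ext}

We finish with subnormal operators and commuting isometries. In both cases we show that the generated algebra has the form $\cl Z\oplus\cl U$ of Section \ref{s_av}.

An operator is \emph{subnormal} if it is the restriction of a normal operator to an invariant subspace, and \emph{pure} if it has no normal direct summand. The next result combines Sarason's description \cite{sar2} of the weak* closure of the polynomials in $L^\infty(\mu)$ with the functional calculus of Conway and Olin \cite{co}; see also \cite{conway}.

\begin{theorem}\label{t_sar}
Let $S$ be subnormal. There exist a finite measure $\nu$, a bounded open set $G\subseteq\bb C$ with simply connected components, and an isometric algebra isomorphism of $L^\infty(\nu)\oplus H^\infty(G)$ onto $\cl A(S)$ which is a weak* homeomorphism. Either summand may be absent.
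\end{theorem}

\begin{theorem}\label{t_sub}
Every subnormal operator $S$ is hyperreflexive, and
\[
k(\cl A(S))\leq2.
\]
Every weak* closed subspace of $\cl A(S)$ is hyperreflexive with constant at most $5$, and with constant at most $2$ if $S$ is pure.
\end{theorem}
\begin{proof}
Theorem \ref{t_sar} and the Riemann mapping theorem give an isometric, weak* continuous isomorphism
\[
\theta:L^\infty(\nu)\oplus\bigoplus_{i\in J}H^\infty\longrightarrow\cl A(S),
\]
where $J$ is countable. The units of the summands are sent to contractive idempotents, that is, to orthogonal projections, and these have sum $I$. Let $H_0$ and $H_i$, $i\in J$, be their ranges. The restriction of $\theta$ to $L^\infty(\nu)$ is a unital contractive representation on $H_0$, and hence a $*$-representation. It is normal, so its range $\cl Z$ is an abelian von Neumann algebra.

The restriction of $\theta$ to the $i$th copy of $H^\infty$ is a unital, isometric, weak* continuous homomorphism $\theta_i:H^\infty\to\cl B(H_i)$. Let $T_i=\theta_i(z)$. If $x$ lies in the unitary part of the contraction $T_i$ and has spectral measure $\mu_x$, then weak* continuity provides $f\in L^1(\bb T)$ with
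\[
\int z^n\,d\mu_x=\sca{\theta_i(z^n)x,x}=\int z^nf\,dm,\qquad n\geq0.
\]
By the F.~and M.~Riesz theorem, $\mu_x$ is absolutely continuous. Thus $T_i$ is absolutely continuous. Its functional calculus agrees with $\theta_i$ on polynomials, and hence everywhere, so $T_i\in\bb A$.

We have shown that $\cl A(S)=\cl Z\oplus\cl U$, where $\cl U=\bigoplus_{i\in J}\cl A(T_i)$. The space $\cl U$ is admissible by Proposition \ref{p_A} and Remark \ref{r_sum}. Since $H_0$ reduces $S$ and $S|_{H_0}\in\cl Z$ is normal, $H_0=\{0\}$ when $S$ is pure. All the statements now follow from Theorem \ref{t_main} and Corollary \ref{c_her}.
\end{proof}

\begin{theorem}\label{t_iso}
Every commuting family $\cl V$ of isometries is hyperreflexive, and $k(\cl A(\cl V))\leq2$. Every weak* closed subspace of $\cl A(\cl V)$ is hyperreflexive with constant at most $5$.
\end{theorem}
\begin{proof}
Replacing $\cl V\subseteq\cl B(H)$ by a strongly dense subset, we may assume that it is countable. It extends to a commuting family of unitaries on a space $K\supseteq H$ \cite[Proposition I.6.2]{nf}, and we take the extension to be minimal. Identify the von Neumann algebra generated by these unitaries with $L^\infty(\Omega,m)$, where $m$ is finite, and $K$ with a submodule of $L^2(\Omega;\ell^2)$ whose support is $\Omega$. Let $\cl S\subseteq L^\infty$ be the unital semigroup generated by the unitaries, and let $\cl F$ be its weak* closed span.

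By minimality, the directed union $\bigcup_{s\in\cl S}\bar sH$ is dense in $K$. If $h\in\cl F$, $s\in\cl S$ and $x\in H$, then $\|h\bar sx\|=\|T_hx\|$. It follows that $h\mapsto T_h$ is isometric on $\cl F$, and its range is $\cl A(\cl V)$.

The weak* closed space $\bigcap_{s\in\cl S}s\cl F$ is invariant under multiplication by the elements of $\cl S$ and their conjugates. It is therefore an ideal of $L^\infty$, say $\chi_EL^\infty$, and it is contained in $\cl F$. Hence $\cl A(\cl V)=\cl Z\oplus\cl U$, where $\cl Z$ is an abelian von Neumann algebra on $\chi_EH$ and $\cl U$ is the restriction of $\cl A(\cl V)$ to $\chi_{\Omega\setminus E}H$. By Theorem \ref{t_main} and Corollary \ref{c_her}, it suffices to show that $\cl U$ is admissible. Restricting everything to $\Omega\setminus E$, we may assume that $\bigcap_ss\cl F=\{0\}$.

Take $M=H$, $N=K$, $E_+=\Omega$ and $e_s=sr$, where $r\in K$ and $|r|=1$. Condition (A1) holds because $H$ is invariant under $\cl F$, while (A4) and (A5) are trivial. For $g\in L^2$, we have $ge_s\in K$ and $d(ge_s,H)=d(gr,\bar sH)\to0$, which is (A3). Finally, the unit balls of the spaces $s\cl F$ form a decreasing net of weak* compact sets with intersection $\{0\}$, and so eventually lie in any given weak* neighbourhood of zero. This gives (A2).
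\end{proof}

\end{document}
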